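# Exact Minimax Risk for a Quadratic Functional of Two Sparse Normal Means

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of $Q(\mu,\theta)=\frac1n\sum_{j=1}^n\mu_j^2\theta_j^2$ from Gaussian observations of two sparse vectors. Cai and Tan found the order of the minimax risk when each vector has at most $n^\beta$ nonzero entries, $\beta<\frac12$. We determine the risk up to a factor $1+o(1)$, and we do so for every $\beta<1$. The only exceptions are two critical surfaces, on which we obtain the order. Where the rate has a logarithmic factor, the constant is given by an obstacle problem for plurisubharmonic functions. The method also gives the exact constant for the quadratic functional of a single sparse vector. The signal level that governs this constant lies strictly above the detection boundary, by a factor tending to $4/\pi$ as the sparsity exponent approaches $\frac12$.

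## 1 Introduction

Quadratic functionals are a standard test case for minimax theory, and their estimators underlie many tests and confidence sets. Bickel and Ritov (1988) and Donoho and Nussbaum (1990) found the transition between parametric and nonparametric rates over smoothness classes. Cai and Low (2005) showed that thresholding can beat every quadratic rule when the class is not quadratically convex. For $q$-sparse vectors in $\mathbb R^n$ with $q<\sqrt n$, Collier, Comminges and Tsybakov (2017) obtained the non-asymptotic rate for $\sum\theta_j^2$, in which sparsity enters through the term $\sigma^4q^2\log^2(1+n/q^2)$. Polyanskiy and Wu (2019) used convex duality to characterize the risk for general separable functionals, again up to constant factors. Cai and Low (2011) found an exact constant for a nonsmooth functional. To our knowledge, the constant in front of the sparse logarithmic term has not been determined.

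Cai and Tan (2015), with applications to genomics in view, introduced the two-sequence problem. One observes
$$X_j=\mu_j+\sigma Z_j',\qquad Y_j=\theta_j+\sigma Z_j,\qquad j=1,\dots,n,$$
with independent standard normal errors and known $\sigma$, and estimates $Q(\mu,\theta)=\frac1n\sum_j\mu_j^2\theta_j^2$. They proved upper and lower bounds that agree up to unspecified constants when both vectors are sparser than $\sqrt n$. These are the best results we know of for this problem.

We strengthen them in two ways. First, we find the exact asymptotic risk in each of their phases. Second, we remove the restriction to sparsity below $\sqrt n$, which brings out a further phase with risk $4\sigma^8/n$. Along the way we obtain the exact constant in the one-sequence problem.

Several of our tools are borrowed. The duality between bias–variance bounds and least favorable pairs goes back to Donoho and Liu (1991), and Polyanskiy and Wu (2019) combined it with complex analysis. Pairs of mixture priors and unbiased estimates of entire approximants appear in Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). Freezing $\mu$ to embed a one-sequence problem, and mixing over signs, are taken from Cai and Tan. Plurisubharmonic envelopes and the correction of a cutoff by solving a $\bar\partial$-equation are classical (Klimek, 1991; Hörmander, 1990). What is new is that a single envelope governs both bounds with no loss in the constant.

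Section 2 states the results, Section 3 compares them with the detection boundary, and Section 4 lists what remains open. The proofs are in Section 5 and the Appendix.

## 2 Sharp Estimation of $Q(\mu,\theta)$

Fix $0<\epsilon\le\beta<1$, $b\in\mathbb R$ and $\sigma>0$, and put
$$k=n^\beta,\qquad q=n^\epsilon,\qquad s=n^b,\qquad L=\log n.$$
With $\mu\star\theta=(\mu_j\theta_j)_j$, the parameter space of Cai and Tan is
$$\Omega=\{(\mu,\theta):\ \|\mu\|_0\vee\|\theta\|_0\le k,\ \ \|\mu\|_\infty\vee\|\theta\|_\infty\le s,\ \ \|\mu\star\theta\|_0\le q\}.$$
Let $R^*=\inf_{\widehat Q}\sup_\Omega E(\widehat Q-Q)^2$. Define
$$\Gamma_n=\begin{cases}
8\sigma^2qs^6+\frac14\kappa_1^2\sigma^4q^2s^4L^2, & b>0,\ \epsilon<\frac\beta2,\\[2pt]
8\sigma^2qs^6+4\sigma^4ks^4+\frac14\kappa_2^2\sigma^8q^2L^4, & b>0,\ \frac\beta2\le\epsilon<\frac12,\\[2pt]
8\sigma^2qs^6+4\sigma^4ks^4+4\sigma^8n, & b>0,\ \epsilon\ge\frac12,\\[2pt]
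\min\{\frac14q^2s^8,\ 4\sigma^8n\}, & b\le0.
\end{cases}$$
The positive constants $\kappa_1,\kappa_2$ depend only on $(\beta,\epsilon)$ and are defined in (2). When $\epsilon=\beta/2$, the term in $\kappa_2$ is omitted.

Call $(\beta,\epsilon,b)$ *critical* if $b>0$ and $\epsilon=\beta/2$, or if $\epsilon+4(b\wedge0)=\frac12$.

**Theorem 1 (Exact Minimax Risk).** *If $(\beta,\epsilon,b)$ is not critical, then*
$$R^*=(1+o(1))\,\Gamma_n/n^2.$$
*If it is critical, then $c\,\Gamma_n\le n^2R^*\le(1+o(1))\Gamma_n$ for some $c>0$ and all large $n$.*

From now on we estimate $T=nQ$ and take $\sigma=1$, which amounts to replacing $s$ by $s/\sigma$. We write $\phi$ for the standard normal density on $\mathbb R^d$ and $Z$ for a standard normal vector. Constants $c,C$ do not depend on $n$. We ignore rounding to integers.

Two simple estimators settle the upper bound for $b\le0$. The constant $qs^4/2$ has risk at most $q^2s^8/4$. The estimator $\widehat T_0=\sum_j(X_j^2-1)(Y_j^2-1)$ is unbiased, and its $j$th summand has variance
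$$4\mu_j^2\theta_j^2(\mu_j^2+\theta_j^2+4)+2(\mu_j^4+\theta_j^4)+8(\mu_j^2+\theta_j^2)+4.\tag{1}$$
For $b\le0$ these variances sum to $(4+o(1))n$.

### 2.1 The Constants $\kappa_1$ and $\kappa_2$

We treat two cases in parallel. The case $d=1$ has $\epsilon<\beta/2$, and here we also allow $\beta=1$. The case $d=2$ has $\beta/2<\epsilon<\frac12$. For $x\in\mathbb R^d$ let
$$f(x)=\begin{cases}\max\{q,\ ke^{-x^2/2}\},&d=1,\\ \max\{q,\ ke^{-x_1^2/2},\ ke^{-x_2^2/2},\ ne^{-|x|^2/2}\},&d=2.\end{cases}$$
Define $w$ by $n^{w(x)}=q/f(\sqrt Lx)^{1/2}$. With $c_1=\frac\beta2-\epsilon$ and $c_2=\frac12-\epsilon$, this means
$$w(x)=\begin{cases}\min\{\frac\epsilon2,\ \frac{x^2}4-c_1\},&d=1,\\[2pt] \min\{\frac\epsilon2,\ \frac{x_1^2}4-c_1,\ \frac{x_2^2}4-c_1,\ \frac{|x|^2}4-c_2\},&d=2.\end{cases}$$
Points of $\mathbb C^d$ are written $z=u+iy$. Put
$$W(u)=\max_{x\in\mathbb R^d}\{w(x)-\tfrac12|x-u|^2\},\qquad h(z)=W(u)+\tfrac12|y|^2,\qquad m(z)=\prod_{l=1}^dz_l^2.$$
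Let $\mathcal V$ be the class of plurisubharmonic (psh) functions $v$ on $\mathbb C^d$ with $v\le h$ everywhere and $v\le0$ on $\mathbb R^d$. For $d=1$, psh means subharmonic. Set
$$V=\sup_{v\in\mathcal V}v,\qquad H=\{u\in\mathbb R^d:V(u)<0\},\qquad \kappa_d=\kappa_d(\beta,\epsilon)=\sup_{u\in H}m(u).\tag{2}$$

The motivation is as follows. The function $f$ is roughly the largest possible intensity of the relevant observations. For an additive estimator to have variance near $q^2$, its summand should be no larger than about $q/\sqrt f$. The mean of such a summand is an entire function of size at most about $n^{h(z)}$ at $\sqrt Lz$. If this mean is also of moderate size at all real points, it must be negligible on $\sqrt LH$. Signals in $\sqrt LH$ are therefore missed.

**Proposition 1.**

*(a) We have*
$$\tfrac4\pi(\beta-2\epsilon)\le\kappa_1\le2(\beta-2\epsilon),\qquad \tfrac4{\pi^2}(1-2\epsilon)^2\le\kappa_2\le(1-2\epsilon)^2.$$

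*(b) If $\epsilon<\beta/3$, then $\kappa_1\ge(\sqrt{2(\beta-\epsilon)}-\sqrt\epsilon)^2$.*

*(c) The ratio $\kappa_1/(\beta-2\epsilon)$ is a nonincreasing function of $\epsilon/\beta$. It tends to $2$ as $\epsilon/\beta\to0$, and to $4/\pi$ as $\epsilon/\beta\to\frac12$.*

The next result says that signals away from $\sqrt LH$ can be accounted for almost without bias. Let
$$g_0(x)=\prod_{l=1}^d(x_l^2-1),\qquad g^\circ(x)=g_0(x)\,\mathbf 1(|x|>4\sqrt L).$$

**Proposition 2.** *For each $\eta>0$ there is a smooth, compactly supported $\chi:\mathbb R^d\to[0,1]$, with $m\le\kappa_d+\eta$ on its support, that has the following property. For all large $n$ there is $g:\mathbb R^d\to\mathbb R$ such that, uniformly in $t,x\in\mathbb R^d$,*
$$Eg(t+Z)=m(t)\{1-\chi(t/\sqrt L)\}+O(L^{d-1})\,\mathbf 1(m(t)\ne0),\tag{3}$$
$$\{g(x)-g^\circ(x)\}^2\le\frac{q^2}{Lf(x)}.\tag{4}$$

### 2.2 Estimation in the Sparse Regime

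Let $\epsilon<\beta/2$, and take $g$ from Proposition 2 with $d=1$. Consider first a single sequence, which corresponds to $\beta=1$. To leading order, the bias of $\sum g(Y_j)$ lies between $-(\kappa_1+\eta)qL$ and $0$. Centering this interval gives an asymptotically minimax estimator.

**Theorem 2 (One Sequence).** *For $0<\epsilon<\frac12$ and $0<b\le\epsilon/2$,*
$$\inf_{\widehat T}\ \sup_{\|\theta\|_0\le q,\ \|\theta\|_\infty\le s}E\Big(\widehat T(Y)-\sum_{j=1}^n\theta_j^2\Big)^2=\big(\tfrac14+o(1)\big)\,\kappa_1(1,\epsilon)^2q^2L^2.$$

For two sequences we do not use $g(X_j)g(Y_j)$, because both factors may have large variance. We pair $g$ with the thresholded square of Cai and Low (2005),
$$\xi(x)=(x^2-16L)_+-E(Z^2-16L)_+,$$
and define
$$\widehat T_1=\sum_j\{\xi(X_j)g(Y_j)+g(X_j)\xi(Y_j)-\xi(X_j)\xi(Y_j)\}+\tfrac12(\kappa_1+\eta)qs^2L.\tag{5}$$
For strong signals we use $\widehat T_2=\sum_j\xi(X_j)\xi(Y_j)$, which is the estimator of Cai and Tan with a higher threshold.

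**Theorem 3 (Sparse Regime: Upper Bound).** *Let $\epsilon<\beta/2$. If $0<b\le\epsilon/2$, the maximal risk of $\widehat T_1$ over $\Omega$ is at most $\{(1+\eta/\kappa_1)^2+o(1)\}\Gamma_n$. If $b>\epsilon/2$, that of $\widehat T_2$ is at most $(1+o(1))\Gamma_n$.*

**Theorem 4 (Sparse Regime: Lower Bound).** *If $\epsilon<\beta/2$, then $n^2R^*\ge(1-o(1))\Gamma_n$ for every $b\in\mathbb R$.*

### 2.3 Estimation in the Dense Regime

For $\beta/2<\epsilon<\frac12$, take $g$ from Proposition 2 with $d=2$, and let
$$\widehat T_3=\sum_jg(X_j,Y_j)+\tfrac12(\kappa_2+\eta)qL^2.$$
For $\epsilon=\beta/2$, let $\widehat T_4$ be the sum in (5) with $g(x)$ replaced by $x^2-1$ and no added constant.

**Theorem 5 (Dense Regime: Upper Bound).** *Let $b>0$. If $\beta/2<\epsilon<\frac12$, the maximal risk of $\widehat T_3$ over $\Omega$ is at most $\{(1+\eta/\kappa_2)^2+o(1)\}\Gamma_n$. The bound $(1+o(1))\Gamma_n$ holds for $\widehat T_4$ if $\epsilon=\beta/2$, and for $\widehat T_0$ if $\epsilon\ge\frac12$.*

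**Theorem 6 (Dense Regime: Lower Bound).** *Let $\epsilon\ge\beta/2$ and $b\in\mathbb R$. Then $n^2R^*\ge(1-o(1))\Gamma_n$ at noncritical triples, and $n^2R^*\ge c\,\Gamma_n$ for large $n$ at critical ones.*

**Remark 1.** Since $\eta$ is arbitrary, Theorems 3–6 and the upper bounds for $b\le0$ prove Theorem 1.

### 2.4 Phase Transitions in the Minimax Risk

For $\beta<\frac12$, the order of $\Gamma_n/n^2$ is the rate of Cai and Tan. The table gives the constant in front of each of their five rates, in the interior of its phase and for general $\sigma$.

| Rate | Exact constant |
|---|---|
| $n^{2\epsilon+8b-2}$ | $1/4$ |
| $n^{2\epsilon+4b-2}\log^2n$ | $\kappa_1^2\sigma^4/4$ |
| $n^{2\epsilon-2}\log^4n$ | $\kappa_2^2\sigma^8/4$ |
| $n^{\beta+4b-2}$ | $4\sigma^4$ |
| $n^{\epsilon+6b-2}$ | $8\sigma^2$ |

The same phases persist for $\beta\ge\frac12$ as long as $\epsilon<\frac12$. For $\epsilon>\frac12$ the logarithms disappear, and
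$$R^*\sim\frac{4\sigma^8}n\qquad\text{for}\qquad\frac{1-2\epsilon}8<b<\min\Big\{\frac{1-\beta}4,\frac{1-\epsilon}6\Big\}.$$
In particular, the data are then informative even for some $b<0$.

## 3 Comparison with Detection

In one sequence, $n^\epsilon$ signals of size $\sqrt{\rho L}$ are detectable if $\rho>\rho^*(\epsilon)$ and undetectable if $\rho<\rho^*(\epsilon)$ (Ingster, 1997; Donoho and Jin, 2004). Here $\rho^*(\epsilon)=2(1-\sqrt\epsilon)^2$ for $\epsilon\le\frac14$, and $\rho^*(\epsilon)=1-2\epsilon$ for $\frac14<\epsilon<\frac12$. For two-point mixtures, Cai, Jin and Low (2007) showed that the proportion of signals can be estimated throughout the detectable region. One might therefore expect $\rho^*$ to be the constant in Theorem 2. In fact,
$$\kappa_1(1,\epsilon)>\rho^*(\epsilon)\quad\text{for all }\epsilon\in(0,\tfrac12),\qquad\lim_{\epsilon\uparrow1/2}\frac{\kappa_1(1,\epsilon)}{\rho^*(\epsilon)}=\frac4\pi.$$
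For $\epsilon>\frac14$ this is Proposition 1(a) and (c). For $\epsilon\le\frac14$ it follows from part (b), since $\sqrt{2\epsilon}/(1+\sqrt{1-\epsilon})<\sqrt2-1$ there.

The priors of Section 5.4 explain the gap. An additional $o(q)$ signals contribute almost nothing to the functional, yet they can conceal nearly $q$ signals that would be detectable against pure noise.

## 4 Discussion

Three questions remain. On the critical surfaces we have not identified the constant in general. We have no closed form for $\kappa_1$ and $\kappa_2$: they are determined by the problem (2), which does not involve $n$, and Proposition 1 is the explicit information we have. Finally, the estimators depend on $(\beta,\epsilon,b)$, and we have not studied adaptation.

## 5 Proofs

Sections 5.1–5.3 prove the upper bounds, and Sections 5.4–5.6 prove the lower bounds. We write $z\cdot z=\sum z_l^2$.

### 5.1 The Envelope

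**Lemma 1.**

*(a) $W$ is 1-Lipschitz, and $-c_d\le w\le W\le\min\{\epsilon/2,\ |u|^2/2-c_d\}$. Also $W(\lambda u)\le W(u)$ for $0<\lambda<1$, and $\{W\le0\}$ is the closure of $\{W<0\}$.*

*(b) For each $x$ there is $u$ with $|u-x|\le1$ and $W(u)+\frac12|u-x|^2=w(x)$.*

*(c) $V\in\mathcal V$, $V(\bar z)=V(z)$, and $V(z)\le|y|$ for $|y|\le1$. Moreover $V(z)\ge\min\{|u|^2/4-c_d,0\}+\frac12|y|^2$. Hence*
$$\{W<0\}\subset H\subset\{|u|^2<4c_d\}.$$

*Proof.* (a) The bounds follow from $w\le\min\{\epsilon/2,|x|^2/4-c_d\}$. Since $w(x)-|x|^2/4$ is concave, the maximum defining $W(u)$ is attained at a unique point $x(u)$, and $\nabla W(u)=x(u)-u$. The oscillation of $w$ is at most $\frac12$, so $|x(u)-u|\le1$.

The function $w$ is even in each $x_l$ and nondecreasing in each $|x_l|$. So $W(u)$ is the maximum of $w((|u_l|+r_l)_l)-|r|^2/2$ over $r\in[0,\infty)^d$, which gives the monotonicity.

Suppose $W(u)=0$ and $\nabla W(u)=0$. Then $x(u)=u$ and $w(u)=0$. Near such a point, $w(x)=|x|^2/4-c_d$ has nonzero gradient, which contradicts $x(u)=u$. Thus $\nabla W\ne0$ on $\{W=0\}$, and the last claim follows.

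(b) Let $-u$ be a supergradient at $x$ of the concave function $w-|\cdot|^2/2$. Then $x(u)=x$.

(c) Let $v\in\mathcal V$ and let $e\in\mathbb R^d$ be a unit vector. The function $\zeta\mapsto v(u+\zeta e)$ is at most $1$ on the strip $0\le\operatorname{Im}\zeta\le1$, and at most $0$ on the real line. By the Phragmén–Lindelöf principle it is at most $\operatorname{Im}\zeta$ on the strip.

The upper semicontinuous regularization of $V$ is psh. By the bound just proved and the continuity of $h$, it belongs to $\mathcal V$, so it equals $V$. The symmetry holds because $\mathcal V$ is invariant under $z\mapsto\bar z$. Finally,
$$V_0(z)=\max_{x\in\mathbb R^d}\big[\min\{|x|^2/4-c_d,0\}-\tfrac12\operatorname{Re}(z-x)\cdot(z-x)\big]\tag{6}$$
is a continuous supremum of pluriharmonic functions. It lies in $\mathcal V$ because $\min\{|x|^2/4-c_d,0\}=w(x)\wedge0$. Taking $x=u$ gives the lower bound. ∎

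The construction of $g$ needs a weight that lies strictly below $h$ and grows away from $\mathbb R^d$.

**Lemma 2.** *Let $U$ be open with $\overline H\subset U\subset\{|u|<2\}$. There are $\gamma,y_0\in(0,\frac12)$, a compact set $K\subset U$, and a function $\varphi$ on $\mathbb C^d$ such that:*

1. *$\varphi-\gamma|y|^2$ is psh;*
2. *$\varphi\le h-2\gamma(1+|y|^2)$;*
3. *$\varphi\le3|y|$ for $|y|\le1$;*
4. *$\varphi\ge\gamma|y|/2$ if $|u|\ge2$, and also if $u\notin K$ and $|y|\le y_0$.*

*Proof.* Choose $\lambda\in(\frac34,1)$ with $\lambda^{-1}\overline H\subset U$, and let $\alpha=(1-\lambda^2)/8$. Take a nonnegative $\chi_0\in C_c^\infty(U)$ equal to $1$ near $\overline H$. Choose $\alpha'>0$ so small that $\alpha|y|^2-\alpha'\chi_0(u)$ is psh, and put
$$v_1(z)=V(\lambda z)+2\alpha|y|^2-\alpha'\chi_0(u).$$
Then $v_1-\alpha|y|^2$ is psh. By Lemma 1, $v_1\le2|y|$ for $|y|\le1$, and
$$h-v_1\ge2\alpha|y|^2+\alpha'\chi_0(u).$$
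Where $\chi_0\ne1$, we have $W\ge w_0$ for some $w_0>0$. Indeed, $\{W\le0\}\subset\overline H$, and $w$ has a positive lower bound on $\{|u|\ge2\}$. At such points $h-v_1\ge w_0/2$ for $|y|\le w_0/4$. It follows that $h-v_1\ge4\gamma(1+|y|^2)$ everywhere, for some $\gamma\in(0,\alpha)$.

Let $v_2$ be the convolution of $v_1$, in the variable $u$ only, with a smooth probability density supported in a small ball about $0$. If the ball is small enough, then:

- $h-v_2\ge3\gamma(1+|y|^2)$, because $W$ is Lipschitz;
- $v_2=0$ on $\mathbb R^d\setminus K$ for a compact set $K\subset U$;
- $v_2\ge0$ for $|u|\ge2$, by Lemma 1(c) and $(2\lambda)^2>2>4c_d$.

Since $v_1$ is bounded on $\{|y|\le1\}$, so are the second $u$-derivatives of $v_2$. Fix $u$ and a real unit vector $e$. The function $\zeta\mapsto v_2(u+\zeta e)$ is subharmonic and even in $\operatorname{Im}\zeta$. Its radial mollifications share these properties and converge to it pointwise. For $|\operatorname{Im}\zeta|\le\frac12$, their second derivative in $\operatorname{Re}\zeta$ is at most $C$, so their second derivative in $\operatorname{Im}\zeta$ is at least $-C$. Evenness then gives
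$$v_2(u+iy)\ge v_2(u)-C|y|^2,\qquad|y|\le\tfrac12.$$
Now $\varphi=v_2+\gamma|y|$ has all four properties if $y_0$ is small. ∎

### 5.2 Proof of Proposition 2

We use two standard facts. The first is Theorem 4.4.2 of Hörmander (1990). If $\Phi$ is psh on $\mathbb C^d$ and $\omega$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\omega|^2e^{-\Phi}<\infty$, then $\bar\partial A=\omega$ has a solution with
$$\int|A|^2e^{-\Phi}(1+|z|^2)^{-2}\le\int|\omega|^2e^{-\Phi}.\tag{7}$$
The second is that, for smooth $A$ and the ball $B=B(z,r)\subset\mathbb C^d$,
$$|A(z)|\le Cr^{-d}\|A\|_{L^2(B)}+Cr\sup_B|\bar\partial A|.\tag{8}$$
This follows by averaging the Bochner–Martinelli formula over concentric balls.

**Step 1: a cutoff.** Apply Lemma 2 to $U=\{|u|<2,\ m(u)<\kappa_d+\eta\}$. Choose three smooth functions with values in $[0,1]$:

- $\chi\in C_c^\infty(U)$, equal to $1$ near $K$;
- $\chi_1$, equal to $1$ for $|u|\le2$ and to $0$ for $|u|\ge3$;
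- $\chi_2$, equal to $1$ near $0$ and to $0$ for $|y|\ge y_0$.

Put
$$\tilde\chi(z)=\chi_2(y)\sum_{p=0}^2\frac{(iy\cdot\nabla)^p\chi(u)}{p!}+\{1-\chi_2(y)\}\chi_1(u).$$
This function is bounded, equals $\chi$ on $\mathbb R^d$, and vanishes for $|u|\ge3$. The sum telescopes under $\bar\partial$, so $|\bar\partial\tilde\chi|\le C|y|^2$. Also $\tilde\chi=1$ if $u\in K$, and if $|u|\le2$ and $|y|\ge y_0$. By property 4 and upper semicontinuity,
$$\varphi\ge\gamma|y|/2\quad\text{on the support of }1-\tilde\chi.\tag{9}$$

**Step 2: correction to an entire function.** By property 1, $\Phi=2L\varphi-6\log(1+|z|^2)$ is psh for large $n$. By (7) and (9), there is $A$ with $\bar\partial A=\bar\partial\tilde\chi$ and
$$\int|A|^2(1+|z|^2)^4e^{-2L\varphi}\le C\int_{\mathbb R^d}|y|^4(1+|y|)^{12}e^{-L\gamma|y|}\,dy\le CL^{-d-4}.$$
The function $\Theta=1-\tilde\chi+A$ is entire, so $A$ is smooth. By (9) we also have $|\bar\partial\tilde\chi|\le C(1+|z|)^{-4}e^{L\varphi}$. Apply (8) with $r=1/L$. Since $d\le2$ and $|m(z)|\le(1+|z|)^4$, we get
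$$|m(z)A(z)|\le CL^{-1}\sup_{B(z,1/L)}e^{L\varphi}.$$
By property 3, this gives
$$|m(u)A(u)|\le C/L\qquad(u\in\mathbb R^d).\tag{10}$$
Let $\psi=h-\gamma(1+|y|^2)$. On $B(z,1/L)$, the function $L\{h-2\gamma(1+|y|^2)\}$ varies by at most $C(1+|y|)$. Property 2 and (9) therefore give, for large $n$,
$$|mA|\le Ce^{L\psi}\ \text{ on }\mathbb C^d,\qquad|m\Theta|\le Ce^{L\psi}\ \text{ for }|u|\le5.\tag{11}$$

**Step 3: unbiased estimation.** Put $G(t)=m(t)\Theta(t/\sqrt L)$ for $t\in\mathbb C^d$, and
$$g(x)=\operatorname{Re}EG(x+iZ).$$
By (11), $|G(t)|\le C_n(1+|t|)^4e^{(1/2-\gamma)|\operatorname{Im}t|^2}$ for some finite $C_n$, so all integrals below converge absolutely.

Let $Z'$ be an independent copy of $Z$. The law of $Z'+iZ$ is rotation invariant, so the mean value property gives $Eg(t+Z')=\operatorname{Re}G(t)$ for real $t$. Now $G(t)=0$ when $m(t)=0$, and $m(\sqrt Lu)=L^dm(u)$. Thus (10) proves (3).

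For real $x$ and $u$, shifting the contour gives
$$EG(\sqrt Lx+iZ)=\Big(\frac L{2\pi}\Big)^{d/2}\int_{\mathbb R^d}G(\sqrt Lz)\,e^{L(z-x)\cdot(z-x)/2}\,dy,\qquad z=u+iy.$$
Take $u$ from Lemma 1(b). If $|x|\le4$, then $|u|\le5$, and by (11) the modulus is at most
$$CL^d\exp\{L(W(u)+\tfrac12|u-x|^2-\gamma)\}=CL^dn^{w(x)-\gamma}.$$
If $|x|>4$, then $|u|>3$, where $\Theta-1=A$. The same bound then holds with $G-m$ in place of $G$. Since $Em(x+iZ)=g_0(x)$, both cases give
$$|(g-g^\circ)(\sqrt Lx)|\le CL^dn^{w(x)-\gamma}.$$
By the definition of $w$, this implies (4) for large $n$. ∎

### 5.3 Proofs of the Upper Bounds

The Cauchy–Schwarz inequality and $P(|Z|>4\sqrt L)\le n^{-8}$ give
$$E\xi(Z)^2+Eg^\circ(Z)^2\le Cn^{-4}.\tag{12}$$
Also $E\xi(Z)=0$, $|\xi(x)-(x^2-1)|\le CL$, and $|g^\circ-g_0|\le CL^d$. For $d\le2$ we have $\int\min\{1,ne^{-|x|^2/2}\}\,dx\le CL$, so (4) yields
$$E(g-g^\circ)^2(t+Z)\le\begin{cases}q&\text{for all }t,\\ Cq^2/k&\text{if }m(t)=0,\\ Cq^2/n&\text{if }d=2\text{ and }t=0.\end{cases}\tag{13}$$
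In particular, for $d=1$, $b>0$ and $|t|\le s$,
$$Eg(Z)^2\le Cq^2/k,\qquad\operatorname{Var}g(t+Z)\le C(s^2+q),\qquad|Eg(t+Z)|\le Cs^2.\tag{14}$$
These three bounds also hold for $\xi$.

**Upper bound in Theorem 2.** Use $\sum g(Y_j)+\frac12(\kappa_1+\eta)qL$, with $k=n$. By (3), its absolute bias is at most $\frac12(\kappa_1+\eta)qL+O(q)$. By (14), its variance is $O(q^2)$, because $s^2\le Cq$. Let $n\to\infty$ and then $\eta\to0$. ∎

**Proof of Theorem 3.** The $j$th summand in (5) is unbiased if $\mu_j\theta_j=0$. Otherwise, expanding the three products shows that its bias is
$$-\mu_j^2\theta_j^2\{\chi(\mu_j/\sqrt L)+\chi(\theta_j/\sqrt L)\}+O(s^2+L^2).$$
If both values of $\chi$ are nonzero, the first term is $O(L^2)$. If not, it lies in $[-(\kappa_1+\eta)s^2L,\,0]$. So the absolute bias of $\widehat T_1$ is at most $\frac12(\kappa_1+\eta+o(1))qs^2L$.

For independent $S,S'$ we have $\operatorname{Var}(SS')=ES^2\operatorname{Var}S'+(ES')^2\operatorname{Var}S$. By (12) and (14),
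$$\operatorname{Var}\{\xi(X_j)g(Y_j)\}\le\begin{cases}Cn^{-4}(s^4+q)&\text{if }\mu_j=0,\\ Cs^4q^2/k&\text{if }\mu_j\ne0=\theta_j,\\ Cs^4(s^2+q)&\text{otherwise}.\end{cases}$$
These cases occur at most $n$, $k$ and $q$ times. The other two products are handled in the same way. For $b\le\epsilon/2$ we get $\operatorname{Var}\widehat T_1=O(q^2s^4)=o(\Gamma_n)$.

For $b>\epsilon/2$, the squared bias of $\widehat T_2$ is $O(q^2s^4L^2)=o(qs^6)$. Uniformly in $|t|\le s$,
$$E\xi(t+Z)^2\le(1+o(1))s^4,\qquad\operatorname{Var}\xi(t+Z)\le(4+o(1))s^2.$$
Hence $\operatorname{Var}\widehat T_2\le(8+o(1))qs^6+Cn^{-3}s^4$. ∎

**Proof of Theorem 5.** For $\epsilon\ge\frac12$, sum (1) over $j$.

Let $\beta/2<\epsilon<\frac12$. By (3), the absolute bias of $\widehat T_3$ is at most $\frac12(\kappa_2+\eta+o(1))qL^2$. By (13), $\sum_j(g-g^\circ)(X_j,Y_j)$ has variance $O(q^2)=o(\Gamma_n)$.

In $\sum_jg^\circ(X_j,Y_j)$, the coordinates with $\mu_j=\theta_j=0$ contribute variance $O(n^{-3})$. At most $2k$ coordinates remain. Replacing $g^\circ$ by $g_0$ on them changes the standard deviation by $O(\sqrt kL^2)=o(\sqrt ks^2)$. By (1),
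$$\operatorname{Var}\widehat T_3\le8qs^6+4ks^4+o(\Gamma_n),$$
which proves the claim.

Finally, let $\epsilon=\beta/2$. With $r(x)=x^2-1-\xi(x)$, the summand of $\widehat T_4$ equals $(X_j^2-1)(Y_j^2-1)-r(X_j)r(Y_j)$. Since $|r|\le CL$ and $Er(Z)=0$, the squared bias is $O(q^2L^4)=o(ks^4)$. By (12), a summand with $\mu_j=\theta_j=0$ has second moment $O(n^{-4})$. The variance is therefore bounded as it was for $g^\circ$. ∎

### 5.4 Lower Bounds: the Logarithmic Terms

The non-logarithmic terms of $\Gamma_n$ are constant multiples of powers of $n$. A logarithmic term thus either dominates their sum or is negligible against it. So it suffices to bound the risk below by the logarithmic term and, separately, by the sum of the others.

We use Le Cam's method in the following form. Suppose that two priors give the parameter space probability $1-o(1)$, and that the total variation distance between the two laws of the data tends to $0$. Suppose also that, with probability $1-o(1)$, $T\le t_0$ under the first prior and $T\ge t_1>t_0$ under the second. Then
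$$\inf_{\widehat T}\sup E(\widehat T-T)^2\ge(\tfrac14-o(1))(t_1-t_0)^2.\tag{15}$$
To see this, project $\widehat T$ onto $[t_0,t_1]$, average the two Bayes risks, and use $(x-t_0)^2+(x-t_1)^2\ge\frac12(t_1-t_0)^2$.

**Lemma 3.** *Let $u^0\in H$. There are $\gamma>0$ and $R\ge|u^0|$ with the following property. For all large $n$ there is a finitely supported signed measure $\nu$ on $\{|t|\le R\sqrt L\}$ such that*
$$\|\nu\|\le n^{-\gamma},\qquad q^2\int\frac{r^2}f\le n^{-2\gamma},\qquad\text{where }r=\phi(\cdot-\sqrt Lu^0)-\nu*\phi.$$
*Here $\|\nu\|$ is the total mass of $|\nu|$.*

*Proof.* Choose $\gamma\in(0,1)$ so small that $V(u^0)<-\gamma(2+|u^0|^2/2)$ and $R=\gamma^{-1/2}\ge|u^0|$. In $L^2(dx/f)$, let $\mathcal C$ be the set of functions $\nu*\phi+r$ with $\nu$ supported as above, $\|\nu\|\le1$, and $q^2\int r^2/f\le1$. This set is convex and symmetric, and it contains a ball about $0$. We must show that $n^\gamma\phi(\cdot-\sqrt Lu^0)\in\mathcal C$.

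Suppose not. The separation theorem gives a function $g$ with $\int g^2f\le q^2$ such that $G=g*\phi$ satisfies
$$|G(t)|\le1\ \text{ for real }|t|\le R\sqrt L,\qquad G(\sqrt Lu^0)\ge n^{-\gamma}.$$
The function $G$ is entire. By the Cauchy–Schwarz inequality,
$$|G(\sqrt Lz)|^2\le e^{L|y|^2}L^{d/2}\int e^{2L\{w(x)-|x-u|^2/2\}}dx\le CL^{d/2}e^{2Lh(z)}.$$
In the last step we bounded the integrand by $e^{2(L-1)W(u)}e^{2w(x)-|x-u|^2}$. Consider the psh function
$$v(z)=\frac{1-\gamma}L\log|G(\sqrt Lz)|-\frac\gamma2\operatorname{Re}(z\cdot z)-\gamma.$$
Uniformly in $z$,
$$v(z)\le(1-\gamma)W(u)+\tfrac12|y|^2-\tfrac\gamma2|u|^2-\gamma+o(1).$$
Since $|W|\le\frac12$, for large $n$ this gives $v\le h$ everywhere, and $v\le0$ at real points with $|u|>R$. At the other real points, $v\le0$ because $|G|\le1$. Thus $v\in\mathcal V$. But $v(u^0)\ge-\gamma(2+|u^0|^2/2)>V(u^0)$, a contradiction. ∎

**The priors.** Let $b>0$. Fix $u^0\in H$ with $m(u^0)>0$ and a small $\eta>0$. Put $q'=(1-\eta)q$ and $J=[-(R+2)\sqrt L,(R+2)\sqrt L]$. Let $\Lambda$ be the uniform law on $J$, and define
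$$\Pi=\frac qL\Lambda^{\otimes d}+\mathbf 1(d=2)\frac kL(\Lambda\otimes\delta_0+\delta_0\otimes\Lambda),$$
$$\Pi_0=\Pi+q'\nu^+,\qquad\Pi_1=\Pi+q'\nu^-+q'\delta_{\sqrt Lu^0}.$$
Let $N=k$ if $d=1$ and $N=n$ if $d=2$. In both cases $q^2=o(N)$, and $\Pi_0,\Pi_1$ have mass $o(N)$. Complete $\Pi_0/N$ and $\Pi_1/N$ to probability measures $\pi_0$ and $\pi_1$ by adding mass at the origin.

Each prior consists of $N$ independent draws from one of these measures. For $d=2$, the draws are the pairs $(\mu_j,\theta_j)$. For $d=1$, they are $\theta_1,\dots,\theta_k$, while $\mu_1=\dots=\mu_k=s$ and all other means are zero. For Theorem 2, take $k=n$ and omit $\mu$.

The number of draws with $m\ne0$ is binomial. Its mean is $o(q)$ under $\pi_0$ and $(1-\eta+o(1))q$ under $\pi_1$. The number of nonzero draws is binomial with mean at most $(1-\eta+o(1))k$. All draws have size $O(\sqrt L)=o(s)$. Both priors therefore give the parameter space probability $1-o(1)$.

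With probability $1-o(1)$, the sum of $m$ over the draws is at most $\eta qL^d$ under $\pi_0$, and at least $(1-2\eta)m(u^0)qL^d$ under $\pi_1$. The functional $T$ is this sum, multiplied by $s^2$ in the two-sequence problem with $d=1$.

**The distance.** Let $f_0=\pi_0*\phi$ and $f_1=\pi_1*\phi$. Then
$$N(f_1-f_0)=q'r-q'\{1-\nu(\mathbb R^d)\}\phi.$$
For large $n$ we have $f_0\ge\phi/2$. Since $\Lambda*\phi\ge cL^{-1/2}$ on $J$, we also have $Nf_0\ge cL^{-2}f$ on $J^d$. Hence
$$\begin{aligned}N\int(\sqrt{f_1}-\sqrt{f_0})^2&\le N\int_{J^d}\frac{(f_1-f_0)^2}{f_0}+N\int_{\mathbb R^d\setminus J^d}|f_1-f_0|\\&\le CL^2n^{-2\gamma}+\frac{Cq^2}N+Cq\,P(|Z|>2\sqrt L)\longrightarrow0.\end{aligned}$$
So the Hellinger distance between the product laws tends to $0$, and so does their total variation distance.

Apply (15), then let $\eta\to0$ and $m(u^0)\to\kappa_d$. This gives both logarithmic terms of $\Gamma_n$, and it completes the proof of Theorem 2. ∎

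### 5.5 Lower Bounds: Weak Signals

For $0<a\le s$, let $\rho$ be uniform on $\{-a,a\}$, and put $\ell=(\rho*\phi)/\phi-1$. Then $\int\ell^2\phi=\cosh(a^2)-1$. For $0\le p\le\bar p<\frac12$, define
$$\pi_{p,\bar p}=p\,\rho\otimes\rho+(\bar p-p)(\rho\otimes\delta_0+\delta_0\otimes\rho)+(1-2\bar p+p)\,\delta_0\otimes\delta_0.$$
If $(\mu_j,\theta_j)\sim\pi_{p,\bar p}$, the likelihood ratio of $(X_j,Y_j)$ with respect to pure noise is
$$1+\bar p\{\ell(x_1)+\ell(x_2)\}+p\,\ell(x_1)\ell(x_2)\ \ge\ 1-2\bar p.\tag{16}$$

Suppose $b\le0$ and $\epsilon+4b<\frac12$. Take $a=s$ and $\bar p=q'/n$, and compare $n$ independent draws with $p=0$ to $n$ independent draws with $p=\bar p$. By (16), $n$ times the chi-square divergence for one coordinate is $O(q^2s^8/n)=o(1)$.

Both priors give $\Omega$ probability $1-o(1)$. Under the first, $T=0$. Under the second, $T\ge(1-2\eta)qs^4$ with probability $1-o(1)$. Applying (15) and letting $\eta\to0$ gives the lower bound $(\frac14-o(1))q^2s^8$. ∎

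### 5.6 Lower Bounds: the Variance Terms

Fix $M>0$ and let $a=s\wedge L^{-1}$. We build priors indexed by $\tau\in[0,M]$ from up to three independent blocks of coordinates. All other means are zero. The weights $\alpha_1,\alpha_2,\alpha_3\in[0,1]$ are chosen below.

**Block 1** is used if $b>0$. It has $q'$ coordinates, with
$$\mu_j=\theta_j=s-\alpha_1(M-\tau)/\sqrt{2q'}.$$
Put $\Delta_1^2=8q's^6$.

**Block 2** is used if $b>0$ and $\beta/2<\epsilon<\beta$. It has $N_2=2(k-q)$ coordinates. On half of them, $\mu_j=s$ and the $\theta_j$ are drawn independently from $(1-p)\delta_0+p\rho$, where $p=\alpha_2\tau a^{-2}\sqrt{2/N_2}$. On the other half the roles of $\mu$ and $\theta$ are exchanged. Put $\Delta_2^2=2N_2s^4$. When $\epsilon=\beta$ this block is not needed, since $ks^4=o(qs^6)$.

**Block 3** is used if $\epsilon+4(b\wedge0)>\frac12$. It has $N_3=n-2k$ coordinates, drawn independently from $\pi_{p,\bar p}$ with
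$$p=\frac{2\alpha_3\tau}{a^4\sqrt{N_3}},\qquad\bar p=\frac{2M}{a^4\sqrt{N_3}}.$$
Put $\Delta_3^2=4N_3$.

Let $\Delta^2$ be the sum of $\Delta_l^2$ over the blocks in use, and set $\alpha_l=\Delta_l/\Delta$. The following three statements hold uniformly in $\tau$.

First, $\Omega$ has probability $1-o(1)$. Indeed, the expected numbers of nonzero random entries in Blocks 2 and 3 are $O(\sqrt k/a^2)$ and $O(\sqrt n/a^4)$. Each is $o(q)$ when its block is used.

Second, $T=T_*+\tau\Delta+o_P(\Delta)$ for a constant $T_*$ that does not depend on $\tau$. Block 1 contributes a constant plus $\alpha_1\Delta_1\tau+O(s^2)$. The contributions of Blocks 2 and 3 have means $\alpha_2\Delta_2\tau$ and $\alpha_3\Delta_3\tau$, and standard deviations $O(s^2k^{1/4})$ and $O(n^{1/4})$.

Third, the Fisher information for $\tau$ in the marginal law of the data is at most $1+o(1)$. Block 1 contributes $\alpha_1^2$. Blocks 2 and 3 contribute at most
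$$\frac{2\alpha_2^2\{\cosh(a^2)-1\}}{a^4(1-p)}=(1+o(1))\alpha_2^2,\qquad\frac{4\alpha_3^2\{\cosh(a^2)-1\}^2}{a^8(1-2\bar p)}=(1+o(1))\alpha_3^2.$$

Give $\tau$ the density $(2/M)\sin^2(\pi\tau/M)$, whose Fisher information is $4\pi^2/M^2$. The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk below by the reciprocal of the sum of the average model information and the prior information. So every estimator $\hat\tau$ satisfies
$$E(\hat\tau-\tau)^2\ge\{1+o(1)+4\pi^2/M^2\}^{-1}.$$
Given $\widehat T$, let $\hat\tau$ be the projection of $(\widehat T-T_*)/\Delta$ onto $[0,M]$. Since $|\hat\tau-\tau|\le M$, the first two statements give
$$\{E(\hat\tau-\tau)^2\}^{1/2}\le\Delta^{-1}\{\sup_\Omega E(\widehat T-T)^2\}^{1/2}+o(1).$$
Let $n\to\infty$, then $M\to\infty$ and $\eta\to0$. At noncritical triples this gives the sum of the non-logarithmic terms of $\Gamma_n$ when $b>0$. It gives $4n$ when $b\le0$ and $\epsilon+4b>\frac12$.

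At a critical triple, the condition for Block 2 or Block 3 holds with equality. Use that block alone, with weight $1$ and $a=s\wedge1$. Take $M$ to be a constant so small that the expected number of nonzero random entries is at most $q/2$. The first two statements still hold, and the information is bounded. The argument then gives the lower bound $cks^4$ or $cn$, respectively. The remaining terms of $\Gamma_n$ are obtained as before, so $n^2R^*\ge c\,\Gamma_n$. This completes the proofs of Theorems 4 and 6. ∎

## Appendix: Proof of Proposition 1

### A.1 A Comparison Function

In this appendix $z=u+iy\in\mathbb C$. For $a>0$, define on the right half-plane slit along $[a,\infty)$
$$F(z)=\int_a^z\sqrt{a^2-\zeta^2}\,d\zeta,$$
with the principal square root. Then $F<0$ on $(0,a)$, and $\operatorname{Re}F$ extends continuously by $0$ to the slit.

Let $D=\{u>0,\ \operatorname{Re}z^2>a^2/2\}$. On the hyperbola $\partial D$ we have $a^2-z^2=\bar z^2$, so $F'=\bar z$. Thus $\operatorname{Re}F$ and $|z|^2/2$ have the same gradient there. Evaluating at $z=a/\sqrt2$ gives
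$$\operatorname{Re}F=\tfrac12|z|^2-\tfrac\pi8a^2\quad\text{on }\partial D.\tag{17}$$
In $D$, both the modulus and the real part of $a^2-z^2$ are at most those of $z^2$. Hence $\operatorname{Re}F'\le u$ there. Integrating along horizontal lines shows that (17) holds with "$\le$" in $D$.

For $y>0$ and $|z|$ large,
$$F(z)=-\tfrac i2\{z^2-a^2\log z+P(1/z)\},$$
where $P$ is a convergent power series with real coefficients. Therefore, as $|z|\to\infty$ and for fixed $\alpha\in(0,1)$,
$$\operatorname{Re}F=u|y|+O(|y|/|z|),\qquad\operatorname{Re}(z^\alpha F)=\tfrac12|z|^{2+\alpha}\sin\{(2+\alpha)|\arg z|\}+O(|y|).\tag{18}$$

### A.2 Proof of (a) and (b)

The upper bounds in (a) follow from $H\subset\{|u|^2<4c_d\}$.

For the lower bounds, take $a^2=8c_d/\pi$ and $v(z)=V(ze)$, where $e=d^{-1/2}(1,\dots,1)$. By Lemma 1,
$$v\le\min\{\tfrac12|z|^2-c_d,\ 1+\tfrac12y^2\},$$
and $v\le0$ on $\mathbb R$. The function $v-\operatorname{Re}F$ is subharmonic in $D\setminus[a,\infty)$. It is at most $0$ on the boundary, by (17). It is bounded above, by (18) and because $|y|\le u$ in $D$. The Phragmén–Lindelöf principle gives $v\le\operatorname{Re}F$.

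So $ue\in H$ for $a/\sqrt2<u<a$, and $\kappa_d\ge(a^2/d)^d$. This proves (a).

For (b), put $t^2=2(\beta-\epsilon)$, so that $w(x)=\min\{x^2,t^2\}/4-c_1$. For $t/2\le u\le t$ we have $W(u)=\frac\epsilon2-\frac12(t-u)^2$. If $\epsilon<\beta/3$, then $t-\sqrt\epsilon>t/2$, so $[t/2,\,t-\sqrt\epsilon)\subset\{W<0\}\subset H$. ∎

### A.3 Proof of (c)

The rescaling $v\mapsto c_1^{-1}v(\sqrt{c_1}\,z)$ turns (2) into the same problem with
$$w_t(x)=\tfrac14\min\{x^2,t^2\}-1,\qquad t^2=\frac{4(\beta-\epsilon)}{\beta-2\epsilon}.$$
Denote the corresponding objects by $h_t$, $\mathcal V_t$ and $H_t$. Then $\kappa_1/(\beta-2\epsilon)=\frac12\sup_{H_t}u^2$. The class $\mathcal V_t$ grows with $t$, and $t$ grows with $\epsilon/\beta$. This gives the monotonicity. The limit $2$ follows from (a) and (b).

For the other limit, fix $a$ with $8/\pi<a^2<4$. By (a), it suffices to find a function $v$ that belongs to $\mathcal V_t$ for all large $t$ and vanishes at real points with $|u|\ge a$.

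Let $V_0$ be the function (6) with $d=1$ and $c_1=1$. It lies in every $\mathcal V_t$ and satisfies $\frac12y^2-1\le V_0\le\frac12|z|^2-1$. It is nonnegative for $|u|\ge2$, and hence for all large $|z|$.

On the right half-plane, let $\Psi=\operatorname{Re}F$ in $D$ and $\Psi=\frac12|z|^2-\frac\pi8a^2$ elsewhere. This function is $C^1$ across $\partial D$, so it is subharmonic off the slit. With $\Delta=\frac\pi8a^2-1>0$, we have $\Psi\le\frac12|z|^2-1-\Delta$. Also $\Psi\le C|z||y|$ for large $|z|$.

Choose $\delta\in(0,\frac14)$ so small that $\delta\operatorname{Re}F\ge\delta u|y|-\Delta/4$ on the half-plane, which is possible by (18). Let $\Sigma=\{u>\delta|y|\}$, and choose $\alpha\in(0,1)$ with $(2+\alpha)\sup_\Sigma|\arg z|<\pi$. By (18), $\operatorname{Re}(z^\alpha F)\ge c|z|^{1+\alpha}|y|$ for large $z\in\overline\Sigma$. So we may choose $\delta'\in(0,\frac18)$ with $\delta'\operatorname{Re}(z^\alpha F)\ge-\Delta/4$ on $\overline\Sigma$. Put
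$$\Psi_1=\Psi-\operatorname{Re}\{(\delta+\delta'z^\alpha)F\}.$$
Then
$$\Psi_1\le\tfrac12|z|^2-1-\delta u|y|-\tfrac12\Delta\quad\text{on }\overline\Sigma,\tag{19}$$
and $\Psi_1\le0\le V_0$ for large $z\in\Sigma$. On $\partial\Sigma$ we have $\delta u|y|=u^2$, so (19) gives $\Psi_1<V_0$ there.

Define $v=\max\{V_0,\Psi_1\}$ on $\Sigma$, $v(z)=v(-z)$ on $-\Sigma$, and $v=V_0$ elsewhere. Then $v$ is continuous, and it is subharmonic off the two slits.

We check its real values. On $(0,a/\sqrt2]$, (19) gives $\Psi_1<0$. On $[a/\sqrt2,a]$ we have $\Psi_1=(1-\delta-\delta'u^\alpha)F\le0$. On the slit, $\Psi_1=0$. So $v\le0$ on $\mathbb R$, with equality for $|u|\ge a$.

Next we check the sub-mean inequality on the slit. At a point $u\ge2$ it follows from $v\ge V_0$ and $v(u)=V_0(u)$. At a point $a<u<2$, the derivative of $\Psi_1$ with respect to $|y|$ is
$$\frac d{du}\big\{(1-\delta-\delta'u^\alpha)|F(u)|\big\}\ge(1-\delta-4\delta')\sqrt{u^2-a^2}>0,$$
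where we used $|F(u)|\le u\sqrt{u^2-a^2}$. So $v\ge0=v(u)$ near that point. The isolated points $\pm a$ are removable, since $v$ is continuous. Thus $v$ is subharmonic on $\mathbb C$.

Finally, $v\le\frac12|z|^2-1$ everywhere, and $v=V_0$ outside a bounded set. Since $h_t=\frac12|z|^2-1$ for $|u|\le t/2$, we have $v\in\mathcal V_t$ for all large $t$. Hence $H_t\subset(-a,a)$ for such $t$. Letting $a^2\downarrow8/\pi$ completes the proof. ∎
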